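\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{{\overline\Omega}}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\osc}{osc}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\title[Singular Abreu equations]{Singular Abreu equations and a two-point maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\keywords{Singular Abreu equation, second boundary value problem, Monge-Amp\`ere equation, Legendre transform, two-point maximum principle}

\begin{abstract}
We give a short proof of the theorem of Kim, Le, Wang and Zhou on the second boundary value problem for singular Abreu equations in all dimensions. The central step is a global H\"older estimate for the Hessian determinant. Earlier proofs derive it from the regularity theory of the linearized Monge-Amp\`ere equation. We derive it from the maximum principle, applied to a function of two points, one in the original variables and one in the Legendre dual variables. The argument uses no Harnack inequality, Green's function or boundary localization theorem.
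\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Let $\Om\subset\R^n$ ($n\ge2$) be a bounded, smooth, uniformly convex domain, and let $F$ be a convex function on $\R^n$. This paper is concerned with uniformly convex solutions $u$ of the second boundary value problem
\begin{equation}\label{Abreu}
\left\{
\begin{alignedat}{2}
U^{ij}D_{ij}w&=-\Div(DF(Du))+c(x,u)\quad&&\text{in }\Om,\\
w&=(\det D^2u)^{-1}&&\text{in }\Om,\\
u&=\varphi&&\text{on }\p\Om,\\
w&=\psi&&\text{on }\p\Om.
\end{alignedat}\right.
\end{equation}
We write $(u^{ij})=(D^2u)^{-1}$ and $U^{ij}=(\det D^2u)u^{ij}$, and we sum over repeated indices. When $F=0$ and $c=c(x)$, this is Abreu's equation \cite{Ab}. The term containing $F$ appears when a variational problem with a convexity constraint, such as the Rochet-Chon\'e model \cite{RC}, is approximated by adding a multiple of $-\int\log\det D^2u$ to the functional \cite{CR,LeCPAM}. The equation is called \emph{singular} because this term involves $D^2u$.

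\subsection{Previous results and difficulties}
The usual route to solvability, due to Trudinger and Wang \cite{TW1,TW2}, has three parts. One bounds $w$ from above and below, proves a global H\"older estimate for $w$, and concludes with Schauder theory and a fixed point argument. For $F=0$, the H\"older estimate comes from the Harnack inequality of Caffarelli and Guti\'errez \cite{CG} for the linearized Monge-Amp\`ere operator $U^{ij}D_{ij}$; see \cite{TW2,Le1,CW,Le2}. For $F\ne0$, the difficulty is that the bounds on $w$ give very little integrability of $\Div(DF(Du))$. Le \cite{LeCPAM} and Le and Zhou \cite{LZ} overcame this for $n=2$ and $F(y)=|y|^q/q$.

Kim, Le, Wang and Zhou \cite{KLWZ} solved the problem in all dimensions. They found that $we^{F(Du)}$ satisfies a linearized Monge-Amp\`ere equation with a drift. They then combined the Harnack inequality with drift \cite{LeCCM}, the global $C^{1,\alpha}$ estimate of Le and Savin \cite{LS}, a pointwise boundary estimate, and Savin's boundary localization theorem \cite{S}.

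Later work treats the singular term as a right-hand side in divergence form. Cui, Wang and Zhou \cite{CWZ} obtained interior estimates by potential theory. Gu and Le \cite{GL} obtained global estimates from bounds on the Green's function, and Cui, Gu, Le, Wang and Zhou \cite{CGLWZ} extended that method to arbitrary bounded vector fields. These global linear theorems give the H\"older estimate for $w$ quickly, but their proofs rest on the Caffarelli-Guti\'errez theory and on the geometry of sections up to the boundary. For homogeneous equations in the plane, Wang and Zhou \cite{WZ} obtained interior estimates without that theory, using the partial Legendre transform.

\subsection{Statement of the main result}
We give a new proof of the following result, which is \cite[Theorem 1.1]{KLWZ}.

\begin{thm}[Solvability of singular Abreu equations in all dimensions]\label{main}
Let $\Om$ be as above, and let $F\in W^{2,r}_{\rm loc}(\R^n)$ be convex, with $r>n$. Suppose that $\varphi\in C^5(\bom)$, $\psi\in C^3(\bom)$, $\min_{\p\Om}\psi>0$ and $c\le0$.
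\begin{enumerate}
\item[(i)] If $c\in C^\alpha(\bom\times\R)$ with $\alpha\in(0,1)$, then \eqref{Abreu} has a uniformly convex solution with
\[\|u\|_{W^{4,r}(\Om)}\le C(\Om,n,\alpha,F,r,c,\varphi,\psi).\]
If in addition $F\in C^{2,\alpha_0}(\R^n)$ with $\alpha_0\in(0,1)$, and $\beta=\min\{\alpha,\alpha_0\}$, then it has a uniformly convex solution with
\[\|u\|_{C^{4,\beta}(\bom)}\le C(\Om,n,\alpha,\alpha_0,F,c,\varphi,\psi).\]
\item[(ii)] If $c=c(x)\in L^p(\Om)$ with $p>n$, and $s=\min\{r,p\}$, then \eqref{Abreu} has a uniformly convex solution with
\[\|u\|_{W^{4,s}(\Om)}\le C(\Om,n,p,F,r,\|c\|_{L^p(\Om)},\varphi,\psi).\]
\end{enumerate}
\end{thm}

\subsection{On the proof of the main result}
The earlier H\"older estimates regard $w$ as an arbitrary solution of a linear equation. We use the additional fact that $1/w$ is the Hessian determinant of the function which defines that equation. Let
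\begin{equation}\label{zetah}
\zeta=\log w+F(Du),\qquad h(x,z)=u(x)-u(z)-Du(z)\cdot(x-z).
\end{equation}
In essence, we maximize $\zeta(x)-\zeta(z)-Kh(x,z)^\gamma$ in the variables $x$ and $y=Du(z)$. In these variables the mixed second derivatives of $h$ form the matrix $-I$. At an interior maximum, this yields two positive matrices $P,Q$ with $\det P\det Q\ge1$. The equation at $x$, the dual equation at $y$, and the convexity of $F$ give $\det P\det Q\le e^{\zeta(z)-\zeta(x)}$ up to small errors. So a positive maximum cannot be interior. The boundary is handled by two explicit barriers and the volume of a simplex.

Besides textbook results from \cite{GT}, we quote only the global Schauder estimate for the Monge-Amp\`ere equation (Theorem \ref{TW}). The earlier proofs need it too, and it plays no part in the H\"older estimate. Our argument does not recover the linear estimates of \cite{KLWZ,CWZ,GL,CGLWZ}, and we do not treat the further results of \cite{KLWZ} in which the right-hand side may change sign.

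Doubling the variables to prove H\"older continuity is the method of Ishii and Lions \cite{IL}; see \cite{HLT} for recent multi-point maximum principles for second order Hessian equations. What appears to be new here is Proposition \ref{twopoint}, where the equation is coupled with its Legendre dual. Other borrowed ideas are credited where they occur.

Section \ref{forms} recalls two forms of the equation and the determinant bounds. Section \ref{holder} contains the H\"older estimate, and Section \ref{existence} completes the proof of Theorem \ref{main}.

\section{Equivalent forms and Hessian determinant estimates}\label{forms}

Both lemmas of this section are from \cite{KLWZ}; for the use of the Legendre transform see also \cite{Le2,LZ}. We include their short proofs.

In Sections \ref{forms} and \ref{holder} we fix $s>n$ and consider regular solutions. That is, for some $\beta\in(0,1)$, we assume that $F\in C^{2,\beta}_{\rm loc}(\R^n)$ is convex, that $u\in C^{4,\beta}(\bom)$ is a uniformly convex solution of \eqref{Abreu}, and that
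\[g:=c(\cdot,u)\in C^\beta(\bom),\qquad g\le0.\]
The map $Du$ is then a diffeomorphism of $\bom$ onto the closure of $\Om^*=Du(\Om)$. With $\zeta$ as in \eqref{zetah}, put
\[\eta=e^\zeta,\qquad \zeta^*=\zeta\circ(Du)^{-1},\qquad \cL=u^{ij}D_{ij}-DF(Du)\cdot D.\]

\begin{lem}[Primal and dual equations]
For $z\in\Om$ and $y=Du(z)$,
\begin{align}
\cL\eta(z)&=g(z)\eta(z),\label{primal}\\
\tr\big(D^2u(z)\,D^2\zeta^*(y)\big)&=g(z).\label{dual}
\end{align}
\end{lem}

\begin{proof}
The vector field with components $u^{ij}D_j\zeta$ can be written in three ways:
\[U^{ij}D_jw+(D_iF)(Du)=e^{-F(Du)}U^{ij}D_j\eta=(D_i\zeta^*)(Du).\]
Take the divergence and use $D_iU^{ij}=0$. The first expression gives $g$, the second gives $\cL\eta/\eta$, and the third gives the left-hand side of \eqref{dual}.
\end{proof}

\begin{lem}[Gradient and Hessian determinant estimates]\label{det}
Let $\Lambda=1/\min_{\p\Om}\psi$. Then
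\[|u|+|Du|\le R,\qquad 0<\lambda\le\det D^2u\le\Lambda\quad\text{in }\bom.\]
Here $R$ depends only on $n,\Om,\varphi$ and an upper bound for $\Lambda$. The constant $\lambda$ depends in addition on upper bounds for $\max_{\p\Om}\psi$, $\sup_{B_R}|F|$ and $\|g\|_{L^n(\Om)}$.
\end{lem}

\begin{proof}
Since $F$ and $u$ are convex, $\Div(DF(Du))=\tr(D^2F(Du)D^2u)\ge0$. Thus $U^{ij}D_{ij}w\le0$, and the maximum principle gives $w\ge1/\Lambda$.

Let $\rho_0$ be a uniformly convex defining function of $\Om$. For $M$ large, $\varphi+M\rho_0$ is convex with Hessian determinant greater than $\Lambda$. By comparison, $\varphi+M\rho_0\le u\le\max_{\p\Om}\varphi$. This bounds $|u|$, and bounds the outer normal derivative $u_\nu$ from above. Convexity along the normal chord gives $u_\nu\ge-\|D\varphi\|_{L^\infty}$. Hence $|Du|$ is bounded on $\p\Om$, and by convexity in $\Om$.

Finally, apply the Aleksandrov-Bakelman-Pucci (ABP) estimate \cite[Theorem 9.1]{GT} to \eqref{dual} in $\Om^*\subset B_R$. Since $dy=\det D^2u\,dz$, it gives
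\[\sup_\Om\zeta\le\sup_{\p\Om}\big(\log\psi+F(Du)\big)+C(n,R)\|g\|_{L^n(\Om)}.\]
This bounds $w$ from above.
\end{proof}

From now on, a constant is called \emph{universal} if it depends only on $n,s,\Om,\varphi$ and upper bounds for $\Lambda$, $\|\psi\|_{C^3(\bom)}$, $\|F\|_{C^1(\overline{B_R})}$ and $\|g\|_{L^s(\Om)}$. In Section \ref{holder}, $C$ denotes universal constants. By Lemma \ref{det},
\begin{equation}\label{basic}
|\zeta|\le C,\qquad |DF(Du)|\le C,\qquad \det(u^{ij})\ge1/\Lambda,\qquad 0\le h(x,z)\le C|x-z|.
\end{equation}

\section{H\"older estimates for the Hessian determinant}\label{holder}

The goal of this section is the following estimate.

\begin{thm}[Global H\"older estimate]\label{wHolder}
There are universal constants $\mu\in(0,1)$ and $C$ such that $\|w\|_{C^\mu(\bom)}\le C$.
\end{thm}

It rests on the next proposition. We fix a universal exponent $\gamma$ with
\begin{equation}\label{gamma}
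0<\gamma\le\frac1{8n},\qquad \gamma\,\osc_\Om\zeta\le\frac14.
\end{equation}

\begin{prop}[Two-point maximum principle]\label{twopoint}
There is a universal constant $C_0$ with the following property. Let $k\ge1$ and $K\ge C_0k$, and let $v\in C^2(\bom)$ satisfy $0<v\le\eta$ and $\cL v\ge-kv$. If
\begin{equation}\label{twoineq}
\log v(x)-\zeta(z)\le Kh(x,z)^\gamma
\end{equation}
whenever $x$ or $z$ lies on $\p\Om$, then \eqref{twoineq} holds for all $x,z\in\bom$.
\end{prop}

For bounded $g$ one may take $v=\eta$. The extra freedom is used when only $\|g\|_{L^s(\Om)}$ is controlled.

\subsection{The two-point maximum principle}

\begin{proof}[Proof of Proposition \ref{twopoint}]
Suppose that $\log v(x)-\zeta(z)-Kh(x,z)^\gamma$ has a positive maximum at $(x,z)$. Both points lie in $\Om$, and $x\ne z$ because $v\le\eta$. So $h=h(x,z)>0$. Set
\[y=Du(z),\qquad a=Du(x)-y,\qquad m=Kh^\gamma,\qquad \theta=\gamma m/h.\]
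Then
\begin{equation}\label{gap}
0<m<\zeta(x)-\zeta(z),
\end{equation}
and so $2\gamma m\le1/2$ by \eqref{gamma}.

\smallskip
\emph{Step 1: The conditions at the maximum.}
We take $(x,y)\in\Om\times\Om^*$ as independent variables. Let $u^*$ be the Legendre transform of $u$, so that $D^2u^*(y)=(D^2u(z))^{-1}$ and
\[h=u(x)+u^*(y)-x\cdot y,\qquad D_xh=a.\]
The first order condition in $x$ is $Dv(x)=\theta v(x)a$. The second order condition in $(x,y)$, divided by $\theta$, is
\begin{equation}\label{block}
\begin{pmatrix}P&-I\\-I&Q\end{pmatrix}\ge\frac{1-\gamma}{h}\,Dh\otimes Dh\ge0,
\end{equation}
where $Dh$ is the gradient in $(x,y)$ and
\[P=D^2u(x)-\theta^{-1}D^2(\log v)(x),\qquad Q=D^2u^*(y)+\theta^{-1}D^2\zeta^*(y).\]
Nonnegativity of the block matrix forces $Q>0$ and $P\ge Q^{-1}$. Hence $\det P\det Q\ge1$. The upper left block of \eqref{block} gives $\theta\,a\otimes a\le2\gamma mP$, so
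\[\tilde P:=D^2u(x)-\frac{D^2v(x)}{\theta v(x)}=P-\theta\,a\otimes a\ge(1-2\gamma m)P>0.\]
Since $\log(1-t)\ge-2t$ on $[0,1/2]$, we obtain
\begin{equation}\label{lower}
\log\det\tilde P+\log\det Q\ge n\log(1-2\gamma m)\ge-4n\gamma m\ge-m/2.
\end{equation}

\smallskip
\emph{Step 2: The two equations.}
For positive definite matrices $A$ and $X$, concavity of $\log\det$ gives
\begin{equation}\label{concave}
\log\det X\le\log\det A+\tr(A^{-1}X)-n.
\end{equation}
First take $A=D^2u(x)$ and $X=\tilde P$. From $\cL v\ge-kv$, $Dv=\theta va$ and the convexity of $F$,
\[\tr(A^{-1}\tilde P)-n=-\frac{u^{ij}D_{ij}v}{\theta v}\le-DF(Du(x))\cdot a+\frac k\theta\le F(y)-F(Du(x))+\frac k\theta.\]
As $\log\det A=-\log w(x)$, it follows that
\begin{equation}\label{upperP}
\log\det\tilde P\le-\zeta(x)+F(y)+k/\theta.
\end{equation}
Next take $A=D^2u^*(y)$ and $X=Q$ in \eqref{concave}. By \eqref{dual} and $g\le0$,
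\begin{equation}\label{upperQ}
\log\det Q\le\log w(z)+g(z)/\theta\le\zeta(z)-F(y).
\end{equation}
Adding \eqref{upperP} and \eqref{upperQ}, and using \eqref{lower} and \eqref{gap}, we find $-m/2<-m+k/\theta$. In other words,
\[\gamma K^2h^{2\gamma-1}=m\theta<2k.\]
Since $h\le C$ and $2\gamma<1$, this gives $K^2<Ck\le Ck^2$, which is false if $C_0$ is large.
\end{proof}

\subsection{Two estimates at the boundary}
The next two lemmas use only the Dirichlet condition on $u$ and Lemma \ref{det}. Sharper results are known \cite{LS,S,SZ}, but these simple versions suffice. The barrier in the first is of the type used in \cite{S}, and the volume argument in the second goes back to Caffarelli \cite{C}.

To work at a given boundary point, we move it to the origin with inner normal $e_n$, and write $x=(x',x_n)$. There are $\kappa,r_0\in(0,1)$, depending only on $\Om$, such that
\begin{equation}\label{kappa}
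x_n\ge\kappa|x|^2\quad\text{in }\bom,
\end{equation}
and such that the graph of a function $\phi$ over $\{|x'|\le r_0\}$ lies in $\p\Om$ and contains $\p\Om\cap\overline{B_{r_0}}$. Here $\phi(0)=0$, $D\phi(0)=0$ and $\|\phi\|_{C^3}\le C$. Since $u=\varphi$ on $\p\Om$, for every $z\in\bom$ the function
\begin{equation}\label{G}
G(x')=h\big((x',\phi(x')),z\big)\quad\text{satisfies}\quad G\ge0,\quad \|G\|_{C^3}\le C.
\end{equation}

\begin{lem}[H\"older continuity of the gradient along the boundary]\label{bdrgrad}
For all $x,z\in\p\Om$, we have $|Du(x)-Du(z)|\le C|x-z|^{1/n}$.
\end{lem}

\begin{proof}
Use the above coordinates at the first point. We may assume $0<t:=|z|\le\kappa r_0^2$. Let $\bar u=h(\cdot,z)\ge0$, so that $D\bar u(0)=Du(0)-Du(z)$. The function $G$ in \eqref{G} attains its minimum value $0$ at the interior point $z'$. Hence
\[G(0)\le Ct^2,\qquad |DG(0)|\le Ct,\qquad D^2G(x')\ge-C\sqrt t\,I\quad\text{for }|x'|\le\sqrt{t/\kappa}.\]
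In particular, the tangential part $DG(0)$ of $D\bar u(0)$ is at most $Ct$ in size.

Let $E=\Om\cap\{x_n<t\}$ and $\ell(x)=G(0)+DG(0)\cdot x'$. We claim that
\[\bar u\ge\ell-C\sqrt t\,x_n\quad\text{on }\p E.\]
On $\p E\cap\p\Om$ this follows from Taylor's formula and \eqref{kappa}. On $\p E\cap\{x_n=t\}$ it holds because $\ell\le Ct^{3/2}$ and $\bar u\ge0$. Now put $\delta=t^{1/n}\ge\sqrt t$ and
\[b=\ell+\delta|x'|^2+\Lambda\delta^{1-n}x_n^2-M\delta x_n.\]
In $\overline E$, the two quadratic terms are at most $C\delta x_n$. So $b\le\bar u$ on $\p E$ for a universal $M$. Since $b$ is convex and $\det D^2b=2^n\Lambda>\det D^2\bar u$, we have $b\le\bar u$ in $E$. Equality holds at the origin, and therefore $D_n\bar u(0)\ge-M\delta$.

In terms of the outer unit normal $\nu$, we have shown that $(Du(x)-Du(z))\cdot\nu(x)\le Ct^{1/n}$. Exchanging $x$ and $z$, and using $|\nu(x)-\nu(z)|\le Ct$ and $|Du|\le R$, we get the matching lower bound.
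\end{proof}

\begin{lem}[Strict convexity at the boundary]\label{strict}
If $x,z\in\bom$ and at least one of them lies on $\p\Om$, then $|x-z|^4\le Ch(x,z)$.
\end{lem}

\begin{proof}
We may assume $0<t:=h(x,z)\le r_0^2$. Place the boundary point at the origin and call the other point $q$. The convex function $\bar u=h(\cdot,z)\ge0$ is at most $t$ at both $0$ and $q$. For $i<n$, let $q_i=(\sqrt t\,e_i,\phi(\sqrt t\,e_i))\in\p\Om$. By \eqref{G},
\[\bar u(q_i)\le G(\sqrt t\,e_i)+G(-\sqrt t\,e_i)\le2G(0)+Ct\le Ct.\]
Let $T$ be the matrix with columns $q_1,\dots,q_{n-1},q$. Since $|\phi(\sqrt t\,e_i)|\le Ct$,
\[\det T\ge t^{(n-1)/2}\big(q\cdot e_n-C\sqrt t\,\big).\]
By convexity, $\tilde u=\bar u\circ T$ takes values in $[0,Ct]$ on the standard simplex. Hence $|D\tilde u|\le Ct$ on a fixed ball $B$ compactly contained in its interior, and
\[\lambda(\det T)^2|B|\le\int_B\det D^2\tilde u=|D\tilde u(B)|\le Ct^n.\]
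The last two displays give $q\cdot e_n\le C\sqrt t$. By \eqref{kappa}, $|q|^2\le C\sqrt t$.
\end{proof}

\subsection{Proof of Theorem \ref{wHolder}}

\begin{proof}
\emph{Step 1: Truncation of $g$.}
For $k\ge1$, let $g_k=\max\{g,-k\}$, and let $v\in C^{2,\beta}(\bom)$ solve the linear problem
\[\cL v=g_k\eta\quad\text{in }\Om,\qquad v=\eta\quad\text{on }\p\Om.\]
Since $g\le g_k\le0$, the maximum principle and \eqref{primal} give $1/C\le\min_{\p\Om}\eta\le v\le\eta$. In particular $|\cL v|\le Ckv$. By \eqref{basic}, the ABP estimate with drift \cite[Theorem 9.1]{GT} applies to $\eta-v$ with a universal constant. Therefore
\begin{equation}\label{trunc}
0\le\zeta-\log v\le C(\eta-v)\le C\|g-g_k\|_{L^n(\Om)}\le Ck^{1-s/n},
\end{equation}
where we used $\int_{\{|g|>k\}}|g|^n\le k^{n-s}\int_\Om|g|^s$.

\smallskip
\emph{Step 2: A barrier at the boundary.}
Place a boundary point at the origin. Let $\sigma=1/(2n)$ and $\rho=x_n-\frac\kappa2|x|^2$, so that $\frac\kappa2|x|^2\le\rho\le|x|$ in $\bom$. Then
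\[\cL\rho^\sigma=-\sigma\rho^{\sigma-1}\big(u^{ij}N_{ij}+DF(Du)\cdot D\rho\big),\qquad N=\kappa I+\frac{1-\sigma}{\rho}D\rho\otimes D\rho.\]
Near the origin, $1/2\le|D\rho|\le2$, and so $\det N\ge\kappa^{n-1}/(8\rho)$. The arithmetic-geometric mean inequality and \eqref{basic} give $u^{ij}N_{ij}\ge\rho^{-1/n}/C$, while the drift term is bounded. Hence $\cL\rho^\sigma\le-1$ in $\Om\cap B_\tau$ for a small universal $\tau$.

On $\p\Om$ we have $v=\psi e^{F(Du)}$. By Lemma \ref{bdrgrad} and the bound on $v$,
\[|v-v(0)|\le C|x|^{1/n}\le C\rho^\sigma\quad\text{on }\p(\Om\cap B_\tau).\]
As $|\cL v|\le Ck$, the maximum principle gives $|v-v(0)|\le Ck\rho^\sigma$ in $\Om\cap B_\tau$. Since $v$ is bounded, $|v(x)-v(0)|\le Ck|x|^\sigma$ in all of $\bom$.

\smallskip
\emph{Step 3: H\"older continuity of $\zeta$.}
If $x$ or $z$ lies on $\p\Om$, then Step 2 and Lemma \ref{strict} give
\[\log v(x)-\zeta(z)\le\log v(x)-\log v(z)\le Ck|x-z|^{\frac1{2n}}\le Ck\,h(x,z)^{\frac1{8n}}\le Ck\,h(x,z)^\gamma.\]
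By Proposition \ref{twopoint}, with $Ck$ in place of $k$, we have $\log v(x)-\zeta(z)\le Ck\,h(x,z)^\gamma$ for all $x,z\in\bom$. With \eqref{trunc} and \eqref{basic}, this yields
\[\zeta(x)-\zeta(z)\le Ck^{1-s/n}+Ck|x-z|^\gamma\quad\text{for all }k\ge1.\]
For $0<|x-z|\le1$, choose $k=|x-z|^{-\gamma n/s}$. We conclude that $\|\zeta\|_{C^\mu(\bom)}\le C$ with $\mu=\gamma(1-n/s)$.

\smallskip
\emph{Step 4: H\"older continuity of $Du$ and $w$.}
Problem \eqref{Abreu} is unchanged when a linear function is added to $F$. (This invariance is used in \cite{KLWZ} to make the drift vanish at a boundary point.) Replacing $F(y)$ by the convex function $F(y)+y_i$ replaces $\zeta$ by $\zeta+D_iu$. So, after decreasing $\mu$, Steps 1--3 also bound $\zeta+D_iu$ in $C^\mu(\bom)$ for each $i$. Therefore $Du$ and $\log w=\zeta-F(Du)$ are universally bounded in $C^\mu(\bom)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{existence}

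The rest of the argument follows the scheme of \cite{TW1,CW,LeCPAM,KLWZ}. We use the following theorem of Trudinger and Wang \cite{TW2}; see also \cite{S}.

\begin{thm}[Global Schauder theory for the Monge-Amp\`ere equation]\label{TW}
Let $\Om$ be a bounded, uniformly convex domain with $\p\Om\in C^3$. Let $\varphi\in C^3(\bom)$, and let $f\in C^\beta(\bom)$ with $\beta\in(0,1)$ and $\inf f>0$. Then the problem $\det D^2u=f$ in $\Om$, $u=\varphi$ on $\p\Om$ has a unique convex solution $u\in C^{2,\beta}(\bom)$. Its norm in this space is bounded in terms of $n,\beta,\Om,\varphi,\inf f$ and $\|f\|_{C^\beta(\bom)}$.
\end{thm}

For smooth $\Om$, $\varphi\in C^5(\bom)$ and $s>n$, linear theory upgrades this in the standard way to
\begin{equation}\label{boot}
f\in C^{2,\beta}(\bom)\ \Rightarrow\ u\in C^{4,\beta}(\bom),\qquad f\in W^{2,s}(\Om)\ \Rightarrow\ u\in W^{4,s}(\Om),
\end{equation}
with corresponding estimates. To recall why, note that in both cases $f\in C^{1,\beta'}(\bom)$, with $\beta'=\beta$ or $\beta'=1-n/s$. By Theorem \ref{TW}, the linearized operator is uniformly elliptic with $C^{\beta'}$ coefficients. Flatten the boundary, apply Schauder estimates to tangential difference quotients, and solve the equation for the second normal derivative. This gives $u\in C^{3,\beta'}(\bom)$. Repeating the procedure once, with Schauder or $W^{2,s}$ estimates \cite[Chapters 6 and 9]{GT}, gives \eqref{boot}.

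\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: A priori estimates.}
Let $s>n$, and let $u$ be a regular solution in the sense of Section \ref{forms}. Theorems \ref{wHolder} and \ref{TW} bound $u$ in $C^{2,\mu}(\bom)$. With Lemma \ref{det}, it follows that $U^{ij}D_{ij}$ is uniformly elliptic with $C^\mu$ coefficients. The substitution $y=Du(x)$ gives
\[\|\Div(DF(Du))\|_{L^s(\Om)}\le C\|D^2F(Du)\|_{L^s(\Om)}\le C\lambda^{-1/s}\|D^2F\|_{L^s(B_R)}.\]
The linear $W^{2,s}$ estimate now bounds $w$ in $W^{2,s}(\Om)$. By \eqref{boot} with $f=1/w$,
\begin{equation}\label{apriori}
\|u\|_{W^{4,s}(\Om)}+\|w\|_{W^{2,s}(\Om)}\le C,\qquad C^{-1}I\le D^2u\le CI.
\end{equation}
Here $C$ depends only on $n,s,\Om,\varphi$ and upper bounds for $\Lambda$, $\|\psi\|_{C^3(\bom)}$, $\|F\|_{W^{2,s}(B_R)}$ and $\|c(\cdot,u)\|_{L^s(\Om)}$. The last quantity is controlled by the data, because $|u|\le R$ and $R$ does not depend on $F$ or $c$.

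\smallskip
\emph{Step 2: Existence for H\"older data.}
Let $F\in C^{2,\alpha_0}_{\rm loc}(\R^n)$, $c\in C^\alpha(\bom\times\R)$ and $\beta=\min\{\alpha,\alpha_0\}$. Given $\xi\in C^\beta(\bom)$ and $t\in[0,1]$, let $u\in C^{2,\beta}(\bom)$ be the convex solution of
\[\det D^2u=e^{-\xi}\quad\text{in }\Om,\qquad u=\varphi\quad\text{on }\p\Om.\]
Then let $w\in C^{2,\beta}(\bom)$ solve the linear problem
\[U^{ij}D_{ij}w=t\big(-\Div(DF(Du))+c(x,u)\big)\quad\text{in }\Om,\qquad w=t\psi+1-t\quad\text{on }\p\Om.\]
The right-hand side is nonpositive, so $w\ge\min\{1,\min_{\p\Om}\psi\}$. Define $\mathcal T(\xi,t)=\log w$.

By Theorem \ref{TW} and the Schauder estimates, $\mathcal T$ maps bounded subsets of $C^\beta(\bom)\times[0,1]$ to bounded subsets of $C^{2,\beta}(\bom)$. Both Dirichlet problems have unique solutions, so $\mathcal T$ is continuous and compact as a map into $C^\beta(\bom)$. Also $\mathcal T(\xi,0)=0$.

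If $\xi=\mathcal T(\xi,t)$, then $u\in C^{4,\beta}(\bom)$ by \eqref{boot}, and $u$ solves \eqref{Abreu} with data $(tF,tc,t\psi+1-t)$. Step 1 with $s=2n$ bounds $\xi=\log w$ in $C^1(\bom)$, uniformly in $t$. By the Leray-Schauder theorem \cite[Theorem 11.6]{GT}, $\mathcal T(\cdot,1)$ has a fixed point. The corresponding $u$ solves \eqref{Abreu}. The mapping property of $\mathcal T$ bounds $w$ in $C^{2,\beta}(\bom)$, and \eqref{boot} then bounds $u$ in $C^{4,\beta}(\bom)$. This proves the second assertion of (i).

\smallskip
\emph{Step 3: Existence for general data.}
Let $F_l$ be standard mollifications of $F$. They are smooth and convex, and converge to $F$ in $W^{2,r}_{\rm loc}$, hence in $C^1_{\rm loc}$. In case (i), take $s=r$ and $c_l=c$. In case (ii), take $s=\min\{r,p\}$, and let $c_l\le0$ be mollifications of the extension of $c$ by zero. Then $\|c_l\|_{L^p(\Om)}\le\|c\|_{L^p(\Om)}$ and $c_l\to c$ in $L^p(\Om)$.

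Step 2 gives regular solutions $u_l$ for the data $(F_l,c_l,\psi)$, and they satisfy \eqref{apriori} uniformly in $l$. Along a subsequence, $u_l\to u$ weakly in $W^{4,s}(\Om)$ and strongly in $C^3(\bom)$, and $w_l\to w=(\det D^2u)^{-1}$ weakly in $W^{2,s}(\Om)$. The limit satisfies \eqref{apriori} and both boundary conditions. The cofactor matrices converge uniformly, $DF_l(Du_l)\to DF(Du)$ uniformly, and $c_l(\cdot,u_l)\to c(\cdot,u)$ in $L^s(\Om)$. So the equation passes to the limit in the sense of distributions. Since $Du$ is a $C^1$ diffeomorphism, $DF(Du)\in W^{1,r}(\Om)$, and the equation holds almost everywhere. This proves (ii) and the first assertion of (i).
\end{proof}

\end{document}
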